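\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ba}{\mathcal B}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp lower bounds for the Boltzmann--Fermi--Dirac equation]{On the Boltzmann--Fermi--Dirac Equation: Sharp Gaussian Lower Bound and Non-Saturation at All Times and Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially homogeneous Boltzmann--Fermi--Dirac equation with a hard potential, $0<\gamma\le2$, and any nonzero integrable angular kernel. (1) Every solution other than a saturated equilibrium satisfies $c\exp(-C|v|^2)\le f(t,v)\le1-c$ for all $t\ge t_0>0$, and the constants depend on the datum only through its mass, momentum and energy. This proves a conjecture of An and Park. (2) Under a mild integrability condition, which all bounded angular kernels satisfy, we give the dependence of both bounds on time, velocity and temperature, from the degenerate to the classical regime. It is optimal for hard spheres. (3) For $\gamma=0$ the bounds are still uniform in time, but the conserved quantities do not control them.
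\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spatially uniform gas of fermions is described by a density $0\le f(t,v)\le1$, $v\in\R^3$. With $g=1-f$ denoting the density of holes, the Boltzmann--Fermi--Dirac equation is
\begin{equation}\label{eq}
\partial_tf=\int_{\R^3\times\mathbb S^2}B\,\big(f'f'_*gg_*-ff_*g'g'_*\big)\,d\sigma dv_*,\qquad f(0)=f_0 .
\end{equation}
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\cos\theta)$, where $0\le\gamma\le2$, $\theta$ is the angle between $v-v_*$ and $\sigma$, and $b\ge0$ is even. Two conditions on $b$ appear.

\smallskip
\textbf{(H1)} We always assume $0<\int_0^\pi b(\cos\theta)\sin\theta\,d\theta<\infty$.

\smallskip
\textbf{(H1$'$)} To remove one logarithm at low temperature, we assume in addition that $\int_0^\pi b(\cos\theta)^{1+\alpha}d\theta<\infty$ for some $\alpha>0$. This holds for hard spheres, $B=|v-v_*|$.
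\smallskip

By a solution we mean a mild solution $f\in C([0,\infty);L^1_2)$ with $0\le f\le1$ which conserves
\[
\rho=\int f\,dv>0,\qquad \rho u=\int vf\,dv,\qquad 3\rho T=\int|v-u|^2f\,dv .
\]
Let $r_F=(3\rho/4\pi)^{1/3}$ and $T_F=r_F^2/2$. The function $f(r_F^{-3-\gamma}t,u+r_Fv)$ is again a solution. We may therefore assume that $f$ is \emph{normalized}, meaning that $\rho=4\pi/3$ and $u=0$. Let $\chi$ be the indicator of the unit ball, which is the saturated equilibrium, and put $E(v)=|v|^2-1$ and $n=|f-\chi|$. The only remaining conserved parameter is $\delta\ge0$, defined by
\begin{equation}\label{delta}
\delta^2=\int(f-\chi)E\,dv=\int n|E|\,dv=2\pi\Big(\frac T{T_F}-\frac25\Big).
\end{equation}
It vanishes only for $f=\chi$. The thermal energy and the collision time of the gas are of the orders
\[
\Delta=\delta+\delta^2,\qquad t_\delta=\max\{\delta^{-2},\delta^{-\gamma}\}.
\]

\subsection{History}
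Pointwise lower bounds for the classical equation go back to Carleman \cite{Ca}. Pulvirenti and Wennberg \cite{PW} obtained a Gaussian bound, uniform for $t\ge t_0>0$ and controlled by mass, energy and entropy.

For \eqref{eq}, the Cauchy theory and the moment estimates are due to Lu \cite{Lu1} and Lu and Wennberg \cite{LW} when $\gamma\le1$, and to An and Park \cite{AP} when $\gamma\le2$. Lu \cite{Lu1,Lu2} classified the equilibria. Liu and Lu \cite{LL} proved strong convergence to equilibrium under a positivity condition on $b$. Borsoni and Lods \cite{BL} obtained time-uniform lower bounds for $f$ and $1-f$ when the quantum parameter is small in terms of the datum. For diffusive fermionic models, separation from saturation was studied recently by Alonso and Lods \cite{AL} and by Golding and Henderson \cite{GH}.

The closest result is \cite[Theorem 1.3]{AP}. It gives, for non-saturated data,
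\begin{equation}\label{old}
C_1(t)\exp\big(-C_2(t)|v|^2\big)\le f(t,v)\le1-C_1(t)\exp\big(-C_2(t)|v|^{2\ln3/\ln2}\big).
\end{equation}
There $b$ is bounded below for $\theta\in[\pi/4,3\pi/4]$, and is positive everywhere if $f_0$ has zero entropy. The constants depend on the shape of $f_0$ through the Lebesgue density theorem, and may degenerate as $t\to\infty$. An and Park conjecture that this is only a limitation of their method \cite[Remark 1.4]{AP}.

\subsection{Main results}
We write $E^\pm=\max\{\pm E,0\}$.

\begin{theorem}\label{main}
Let $0<\gamma\le2$ and assume \textup{(H1)}. There is a constant $C$, depending only on $\gamma$ and $b$, such that every normalized solution with $\delta>0$ satisfies, for all $t>0$ and almost every $v$,
\begin{equation}\label{bound}
\begin{aligned}
f(t,v)&\ge(1+\delta)^{-3}\exp\Big(-C\Lambda\Big(1+\frac{E^+(v)}\Delta\Big)\Big),\\
1-f(t,v)&\ge\exp\Big(-C\Lambda\Big(1+\frac{E^-(v)}\Delta\Big)\Big),
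\end{aligned}
\end{equation}
with $\Lambda=\ln(2+t_\delta/\min\{t,1\})$. If \textup{(H1$'$)} holds, one can take $\Lambda=\ln(2+t_\delta/t)$.
\end{theorem}

Since $E^-\le1$, every non-saturated solution, normalized or not, satisfies
\[
c\exp(-C|v-u|^2)\le f(t,v)\le1-c\qquad\text{for all }t\ge t_0>0,
\]
where $c$ and $C$ depend only on $t_0,\rho,T$ and the kernel. This proves the conjecture. It also replaces the upper bound in \eqref{old} by a constant less than one, and removes both positivity assumptions on $b$.

The next theorem shows that the rate $\Lambda/\Delta$ cannot be improved.

\begin{theorem}\label{sharp}
Let $B=|v-v_*|$. There are absolute constants $c,C>0$ such that, for every $\delta>0$, some normalized solution with parameter $\delta$ satisfies
\[
f(t,v)\le(1+\delta)^{-3}\exp\big(\Lambda(C-cE/\Delta)\big),\qquad 1-f(t,v)\le\exp\big(\Lambda(C+cE/\Delta)\big)
\]
for $0<t\le ct_\delta$, where $\Lambda=\ln(2+t_\delta/t)$.
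\end{theorem}

For $t\ge ct_\delta$ this $\Lambda$ is of order one. Then \eqref{bound} is matched, up to the value of $C$, by the Fermi--Dirac equilibrium, whose thermodynamic temperature is of order $\Delta$ and whose height is of order $(1+\delta)^{-3}$.

\begin{theorem}\label{maxwell}
Let $\gamma=0$, assume \textup{(H1)}, and let $d,\bar\delta>0$. Every normalized solution with $\delta\le\bar\delta$ and $\|f_0-\chi\|_1\ge d$ satisfies \eqref{bound} with $\Lambda=\ln(2+1/t)$ and $C=C(b,\bar\delta,d)$. The dependence on $d$ cannot be removed, even if $\delta$ and $t$ are fixed.
\end{theorem}

\begin{remark}
Two points are left open. The constant $C$ comes from a compactness argument and is not explicit. Also, for kernels violating (H1$'$), the first choice of $\Lambda$ loses a factor of order at most $\ln(2+1/\delta)$ when $t>1$. We do not know whether this loss is real.
\end{remark}

Sections \ref{s2} and \ref{s3} collect the tools. Section \ref{s4} contains the main step, a rigidity statement for pairs of sets that collisions cannot enlarge. It replaces the Lebesgue density argument of \cite{AP} and gives positivity near the Fermi sphere. Section \ref{s5} spreads this positivity. Section \ref{s6} proves a Povzner-type inequality centred at the Fermi energy. Section \ref{s7} treats high temperatures and proves Theorems \ref{main} and \ref{maxwell}, and Section \ref{s8} proves Theorem \ref{sharp}.

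The scheme of first creating and then spreading a lower bound is that of \cite{Ca,PW}, and we follow \cite{AP} in running it for $f$ and $g$ together. Lemma \ref{decay} expresses the quadratic decay rate of quasi-particles from Landau's Fermi liquid theory. Lemma \ref{equi} is a thin-shell form of Lions' compactness of the gain term \cite{Li}. Collisions on the Fermi sphere, which arise in one of our limits, were studied by Anwasia and Ars\'enio \cite{AA}.

\subsection{Notation}
We write $\jp v=(1+|v|^2)^{1/2}$, $\|f\|_{1,s}=\int|f|\jp v^s$ for the norm of $L^1_s$, $\Ba_r=\{|v|\le r\}$ and $\Sigma_h=\{|E|\le h\}$. Note that $|\Sigma_h|\le Ch$ for bounded $h$. Positive constants $c,C$ may change from line to line and may depend on the kernel. In statements about $0<\delta\le\bar\delta$ they may also depend on $\bar\delta$. The relation $x\approx y$ means $cy\le x\le Cy$. Pointwise bounds on solutions hold for almost every $v$.

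\section{Preliminary}\label{s2}

\subsection{Duhamel's formula and known estimates}
Put $d\mu_v=B\,d\sigma dv_*$ and
\[
Q_1(\phi_1,\phi_2,\phi_3)(v)=\int\phi_1(v')\phi_2(v'_*)\phi_3(v_*)\,d\mu_v .
\]
With $P=Q_1(f,f,g)$, $L=Q_1(g,g,f)$ and $\nu=P+L$, the equation reads
\[
\partial_tf=P-\nu f,\qquad\partial_tg=L-\nu g .
\]
We repeatedly use that if $\phi\ge0$ and $\partial_t\phi\ge a-\bar\nu\phi$ on $[t,t+s]$, with constants $a\ge0$ and $\bar\nu>0$, then
\begin{equation}\label{duh}
\phi(t+s)\ge\phi(t)\exp(-\bar\nu s)+\tfrac a2\min\{s,1/\bar\nu\}.
\end{equation}

The following facts are taken from \cite{AP}.
\begin{itemize}
\item[(K1)] Each $f_0\in L^1_2$ with $0\le f_0\le1$ gives a unique solution, and its entropy $S(f)=-\int(f\ln f+g\ln g)$ is nondecreasing (Theorem 1.1).
\item[(K2)] $\nu(v)\le C\|f\|_{1,2}\jp v^\gamma$, with $C$ depending only on the kernel (proof of Lemma 3.2).
\item[(K3)] If $\gamma>0$, all polynomial moments are locally bounded on $(0,\infty)$, and $\|f(t)\|_{1,6}\le C\rho\max\{1,(\rho t)^{-4/\gamma}\}$. Here $C$ depends only on the kernel and on an upper bound for $\|f_0\|_{1,2}/\rho$ (Theorem 1.6(1), with the constant displayed in the proof of Theorem 6.4).
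\item[(K4)] If $\gamma>0$ and $f_0$ has compact support, then $\sup_t\int f\exp(a|v|^2)<\infty$ for some $a>0$ (Theorem 1.6(2)).
\end{itemize}

\subsection{The collision variables}
The four velocities of a collision form a rectangle with diagonals $vv_*$ and $v'v_*'$, and with sides $|v-v'|=|v-v_*|\sin\frac\theta2$ and $|v-v'_*|=|v-v_*|\cos\frac\theta2$. The measure $d\mu_v\,dv$ is invariant under exchanging the diagonals, or the ends of one diagonal.

Write $d\sigma=\sin\theta\,d\theta d\varphi$. The azimuth $\varphi$ is measured from the projection of $v+v_*$ on $(v-v_*)^\perp$, and from any direction if that projection vanishes. Expanding $|v'|^2$ gives
\begin{equation}\label{energy}
E'=E\cos^2\tfrac\theta2+E_*\sin^2\tfrac\theta2+|v\times v_*|\sin\theta\cos\varphi,\qquad E'_*=E+E_*-E' .
\end{equation}
The change of variables of \cite{ADVW} and Carleman's representation \cite{Ca} are
\begin{align}
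\iint\Psi(\theta)\phi(v_*')\,d\sigma dv_*&=2\pi\int\phi\,dv\int_0^\pi\frac{\Psi(\theta)\sin\theta}{\cos^3(\theta/2)}\,d\theta,\label{cancel}\\
\iint\Psi\,d\sigma dv_*&=\int_{\R^3}\frac{4\,dv'}{|v-v'|}\int_{v'+(v-v')^\perp}\frac{\Psi\,dv_*}{|v-v_*|}.\label{carl}
\end{align}
The map $\sigma\mapsto-\sigma$ exchanges the roles of $v'$ and $v'_*$ in them.

By (H1) there are $\theta_1\in(0,\pi/2)$ and a set $\Theta\subset[\theta_1,\pi-\theta_1]$ of positive measure, symmetric about $\pi/2$, on which $b(\cos\theta)\ge c$. Put
\[
s_1=\sin(\theta_1/2),\qquad dm_v=\one_\Theta(\theta)\,d\sigma dv_* .
\]
Then $\mu_v\ge c|v-v_*|^\gamma m_v$, and for $\theta\in\Theta$ both sides of the rectangle are at least $s_1|v-v_*|$.

The \emph{density} of a vertex under a measure on collisions means the Lebesgue density of its image measure. A plane meets $\{E\in I\}$ in area at most $\pi|I|$. Hence \eqref{cancel} and \eqref{carl} give the following.
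\begin{itemize}
\item[(D1)] Under $m_v$, each of $v_*,v',v'_*$ has density at most $C$.
\item[(D2)] Under $m_v$ restricted to $\{E_*\in I,\ |v-v_*|\ge c\}$, both $v'$ and $v'_*$ have density at most $C|I|$.
\end{itemize}

Finally, let $v\in\Sigma_h$ and $\mathcal T_h=\{|E_*|\le h,\ |E'|\le h\}$. On $\mathcal T_h$, \eqref{energy} gives $|v\times v_*|\sin\theta\,|\cos\varphi|\le2h$. Integrating in $\varphi$, we obtain for $\Psi\ge0$
\begin{equation}\label{thin}
\iint_{\mathcal T_h}\Psi(v_*,\theta)\,d\sigma dv_*\le4\pi h\int_{\Sigma_h}\int_0^\pi\frac{\Psi(v_*,\theta)}{|v\times v_*|}\,d\theta dv_* .
\end{equation}
Consequently, for $0<h\le H$,
\begin{equation}\label{thin2}
\iint_{\mathcal T_h}\Psi(\theta)\,d\sigma dv_*\le C_Hh^2\int_0^\pi\Psi\,d\theta .
\end{equation}
This follows from \eqref{thin} if $h\le1/2$, and is trivial otherwise.

\section{Some lemmas for the lower bounds}\label{s3}

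We begin by counting collisions near the Fermi sphere.

\begin{lemma}\label{count}
There are $h_*\in(0,1/4)$ and $q>1$ with the following properties.
\begin{enumerate}
\item Let $v\in\Sigma_{h_*}$ and let $I,J\subset[-h_*,h_*]$ be intervals of length $h$. The set $\Gamma=\{|v\times v_*|\ge\frac12,\ E_*\in I,\ E'\in J\}$ satisfies $m_v(\Gamma)\ge ch^2$. On $\Gamma$ we have $\mu_v\ge cm_v$, and under $m_v|_\Gamma$ the vertices $v_*,v',v'_*$ have densities at most $Ch$.
\item If $\Ba$ is a ball of radius $r$ and $q\Ba$ is the concentric ball of radius $qr$, then $Q_1(\one_\Ba,\one_\Ba,\one_\Ba)\ge cr^{3+\gamma}$ on $q\Ba\setminus\Ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
The allowed $v_*$ fill a volume $\approx h$ and satisfy $|v-v_*|\ge c$. Fix such a $v_*$ and $\theta\in\Theta$. If $h_*$ is small, then by \eqref{energy} the condition $E'\in J$ says that $\cos\varphi$ lies in a subinterval of $[-\frac12,\frac12]$ of length $\approx h$. Together with (D2), this proves (1).

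For (2) we may translate and scale so that $\Ba=\Ba_1$. For $0\le E\le h_*/8$, apply (1) with $I=[-h_*,-7h_*/8]$ and $J=[-h_*/4,-h_*/8]$. Then $E_*,E',E'_*<0$.
\end{proof}

Next we show that a particle or hole far from the Fermi sphere has many ways to lose its energy. For $E=E(v)\ne0$ put
\[
(e_1,e_2,e_3,e_4)=\operatorname{sgn}(E)\,(E,E_*,-E',-E'_*),\qquad
(p_2,p_3,p_4)=\begin{cases}(f_*,g',g'_*),&E>0,\\(g_*,f',f'_*),&E<0.\end{cases}
\]
Then $\sum e_i=0$. The factor $p_i$ is the value of $n$ at the corresponding vertex if $e_i>0$, and the value of $1-n$ if $e_i<0$. Let $c_1=s_1^2/8$. A collision is called a \emph{decay} if
\[
\theta\in\Theta,\quad|v-v_*|\ge\tfrac12\jp v,\quad|e_2|\le c_1e_1,\quad e_3,e_4\le-4c_1e_1,\quad p_3,p_4\ge\tfrac12 .
\]
In a decay,
\begin{equation}\label{split}
\max_{i\ge2}|e_i|\le(1-3c_1)e_1,\qquad\sum_{i\ge2}|e_i|\le(1+2c_1)e_1 .
\end{equation}
We also set $\hat e=\min\{e_1,1\}$ and $\lambda(x)=\min\{x^2,x^{\gamma/2}\}$.

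\begin{lemma}\label{decay}
Given $\bar\delta$, there is $K\ge1$ such that the following holds whenever $f$ is normalized, $0<\delta\le\bar\delta$ and $e_1\ge K\delta$.
\begin{enumerate}
\item For $0<h\le c_1\hat e$ there is a set $\Gamma^h_v$ of decays with $-h\le e_2\le-h/2$, such that $m_v(\Gamma_v^h)\ge ch\hat e$ and $v_*$ has density at most $C\hat e$ under $m_v|_{\Gamma_v^h}$.
\item The decays with $p_2\ge c$ have $\mu_v$-measure at least $c\lambda(e_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{delta},
\begin{equation}\label{cheb}
|\{n>\tfrac12,\ |E|\ge y\}|\le2\delta^2/y .
\end{equation}
Consider the collisions with $\theta\in\Theta$, $v\cdot v_*\le0$, $-h\le e_2\le-h/2$ and $|\cos\varphi|\le c_1\hat e$. Their $m_v$-measure is $\approx h\hat e$, and $v_*$ has density at most $C\hat e$. Since $|v\times v_*||\cos\varphi|\le2c_1e_1$, formula \eqref{energy} gives $e_3,e_4\le-4c_1e_1$. By (D2) and \eqref{cheb}, the proportion of these collisions with $p_3<\frac12$ or $p_4<\frac12$ is at most
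\[
C\delta^2/(e_1\hat e)\le C\max\{K^{-2},\bar\delta/K\}.
\]
Removing them proves (1) for large $K$.

Take $h=c_1\hat e$. By \eqref{cheb}, the proportion with $p_2<\frac12$ is at most $C\delta^2/\hat e^2\le C\max\{K^{-2},\delta^2\}$. Since $\hat e^2\jp v^\gamma\ge\lambda(e_1)$, this proves (2) if $\delta$ is below a small constant $\delta_0$.

If $\delta\ge\delta_0$, then increasing $K$ makes $|v|$ as large as we wish. The mass and energy give $R,c$ such that $D=\{|v_*|\le R,\ f_*\ge c\}$ has measure at least $c$. By \eqref{energy}, every collision with $v_*\in D$ and $\theta\in\Theta$ is a decay unless $p_3<\frac12$ or $p_4<\frac12$. By (D1) and \eqref{cheb}, these exceptions have measure at most $C/e_1$. This proves (2).
\end{proof}

The gain term is continuous, uniformly in the width of the shell that carries its arguments.

\begin{lemma}\label{equi}
Fix $H>0$ and $\zeta\in C_c((0,\infty)^2)$. For $0<h\le H$ and $0\le\phi_1,\phi_2\le\one_{\Sigma_h}$, the functions
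\[
\mathcal Q(v)=h^{-2}\int\zeta(|v'-v|,|v'_*-v|)\,\phi_1(v')\phi_2(v'_*)\,dm_v,\qquad v\in\Sigma_h,
\]
have a modulus of continuity independent of $h,\phi_1,\phi_2$.
\end{lemma}

\begin{proof}
Write $v'=v+r_1\omega_1$ and $v_*'=v+r_2\omega_2$, with $\omega_1\in\mathbb S^2$ and $\omega_2$ on the great circle orthogonal to $\omega_1$. Then $\tan\frac\theta2=r_1/r_2$, and \eqref{carl} gives
\[
d\sigma dv_*=4r_1r_2(r_1^2+r_2^2)^{-1/2}dr_1dr_2d\omega_1d\omega_2 .
\]

For fixed $r_0>0$, the set $\{r\ge r_0:v+r\omega\in\Sigma_h\}$ has length at most $Ch$. This is trivial if $h>r_0^2/4$. Otherwise, the convex function $r\mapsto E(v+r\omega)$ has derivative $r+(E(v+r\omega)-E(v))/r\ge r_0/2$ on that set, and the claim follows.

By \eqref{thin2}, replacing $\one_\Theta$ by a continuous function close to it in $L^1(d\theta)$ changes $\mathcal Q$ by a uniformly small amount. The weight in $(r_1,r_2)$ then belongs to $C_c((0,\infty)^2)$. By uniform approximation and the length bound, it suffices to treat product weights $W_1(r_1)W_2(r_2)$ with $W_i\in C_c(0,\infty)$. For these,
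\[
\mathcal Q(v)=(\Phi_1^v,\mathsf R\Phi_2^v)_{L^2(\mathbb S^2)},\qquad\Phi_i^v(\omega)=h^{-1}\int W_i(r)\phi_i(v+r\omega)\,dr,
\]
where $\mathsf R$ is integration over great circles. The $\Phi_i^v$ are uniformly bounded. On spherical harmonics of degree $l$, the operator $\mathsf R$ has eigenvalue $2\pi P_l(0)$, where $P_l$ is the Legendre polynomial, and this tends to zero. So it suffices that, for each spherical harmonic $Y$, the function
\[
(\Phi_i^v,Y)=h^{-1}\int\phi_i(w)\frac{W_i(|w-v|)}{|w-v|^2}\,Y\Big(\frac{w-v}{|w-v|}\Big)dw
\]
be equicontinuous in $v$. This holds because $\|\phi_i\|_1\le Ch$.
\end{proof}

The last lemma produces a Gaussian tail from angles in $\Theta$ alone.

\begin{lemma}\label{tail}
There are $R_0\ge2$ and $C$, depending only on the kernel, with the following property. Let $0<\epsilon\le\frac12$. Suppose that, during the times $[t-\epsilon,t]$, a function $\phi\ge0$ satisfies $\phi\ge\epsilon$ on $\Ba_{R_0}$ and
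\[
\partial_t\phi\ge\epsilon\,Q_1(\phi,\phi,\one_{\Ba_1})-\epsilon^{-1}\jp v^2\phi .
\]
Then $\phi(t,v)\ge\epsilon^{C\jp v^2}$.
\end{lemma}

\begin{proof}
Let $|v_*|\le1$ and $\theta\in\Theta$. Then $|v'|$ and $|v'_*|$ differ by at most $2$ from $|v|\cos\frac\theta2$ and $|v|\sin\frac\theta2$. So there are $q_1>1$ and $R_0$ such that, for $|v|\ge R_0$,
\[
|v'|,|v_*'|\le|v|/q_1,\qquad|v'|+|v'_*|\ge q_1|v|,\qquad|v'|^2+|v_*'|^2\le|v|^2+1 .
\]
After enlarging $R_0$, the function $\Phi(v)=|v|^2-|v|+2\ge1$ therefore satisfies $\Phi'+\Phi'_*\le\Phi-c|v|$.

We claim that, for a large constant $A$, we have $\phi\ge\epsilon^{A\Phi}$ on $\Ba_{q_1^kR_0}$ during $[t-q_1^{-k}\epsilon,t]$ for all $k\ge0$. This holds for $k=0$. Assume it for $k$, and let $q_1^kR_0<|v|\le q_1^{k+1}R_0$. The gain term is at least $c\epsilon^{1+A\Phi-cA|v|}$, and the available time step is at least $c\epsilon/|v|$. By \eqref{duh},
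\[
\phi\ge c|v|^{-2}\epsilon^{2-cA|v|}\epsilon^{A\Phi}\ge\epsilon^{A\Phi}
\]
on the next time interval, provided $A$ is large.
\end{proof}

\section{Positivity}\label{s4}

In Sections \ref{s4}--\ref{s6}, $f$ is normalized, $0<\delta\le\bar\delta$, and $K$ is given by Lemma \ref{decay}.

If particles are present on a set $F$ and holes on a set $G$, collisions create them on larger sets. For $\kappa>0$ and $F,G\subset\Sigma_{\delta/\kappa}$, define
\begin{align*}
F^\sharp&=F\cup\{v\in\Sigma_{\delta/\kappa}:Q_1(\one_F,\one_F,\one_G)\ge\kappa\delta^2\},\\
G^\sharp&=G\cup\{v\in\Sigma_{\delta/\kappa}:Q_1(\one_G,\one_G,\one_F)\ge\kappa\delta^2\}.
\end{align*}
This growth can stall only near the saturated equilibrium, or when both sets almost fill the shell.

\begin{proposition}\label{rigid}
For every $\eta>0$ there is $\kappa\in(0,1/(2K)]$, depending only on $\eta,\bar\delta$ and the kernel, with the following property. Suppose that $f<\kappa$ on $\Sigma_{\delta/\kappa}\setminus F$, that $g<\kappa$ on $\Sigma_{\delta/\kappa}\setminus G$, and that
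\begin{equation}\label{stall}
|F^\sharp\setminus F|+|G^\sharp\setminus G|\le\kappa\delta .
\end{equation}
Then at least one of the two sets
\begin{equation}\label{alt}
\Sigma_{K\delta}\cap\big((F\setminus\Ba_1)\cup(G\cap\Ba_1)\big),\qquad\Sigma_{K\delta}\setminus(F\cap G)
\end{equation}
has measure less than $\eta\delta$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $f_j,F_j,G_j$ with $\kappa_j\to0$. We may assume $\delta_j\to\delta_\infty\ge0$, and we pass to further subsequences when needed.

\smallskip
\noindent\emph{Step 1. The limiting sets.}
Let $\iota_j(v)=(v,E(v)/\delta_j)\in\R^4$. The images of $\delta_j^{-1}dv$ under $\iota_j$ converge vaguely to a measure $\mathfrak m$ with support
\[
X=\{x=(w,\xi):|w|^2=1+\delta_\infty\xi\}.
\]
If $\delta_\infty>0$, then $X$ is a paraboloid, which we identify with $\R^3$, and $\mathfrak m=\delta_\infty^{-1}dw$. If $\delta_\infty=0$, then $X=\mathbb S^2\times\R$ and $\mathfrak m=\frac12dw\,d\xi$. In both cases hyperplanes are $\mathfrak m$-null.

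We may assume that the images of the restrictions of $\delta_j^{-1}dv$ to $F_j$, $G_j$, $F_j^c$, $G_j^c$ also converge vaguely. The limits are bounded by $\mathfrak m$. Call their supports $\mathcal F$, $\mathcal G$, $Z$, $U$, in this order. Since $F_j\cup G_j=\Sigma_{\delta_j/\kappa_j}$,
\[
U\subset\mathcal F,\qquad Z\subset\mathcal G,\qquad\mathcal F\cup Z=\mathcal G\cup U=X .
\]

For $O\subset\R^4$ write $O^j=\iota_j^{-1}(O)$. By \eqref{stall}, a bounded open set $O$ misses $U$ if $Q_1(\one_{G_j},\one_{G_j},\one_{F_j})\ge c\delta_j^2$ on $O^j$ for infinitely many $j$. The same criterion holds for $Z$, with $F_j$ and $G_j$ exchanged. Thus Lemma \ref{decay}(2) and \eqref{split} give
\begin{equation}\label{oneside}
U\subset\{\xi\le K\},\qquad Z\subset\{\xi\ge-K\}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Closure rules.}
Fix a density point $\theta_0$ of $\Theta$. Call $(x_1,\dots,x_4)\in X^4$, with $x_i=(w_i,\xi_i)$, \emph{admissible} if $x_1+x_2=x_3+x_4$, $w_1\ne w_2$, and $(w_1,w_2)\to(w_3,w_4)$ is a collision with angle $\theta_0$ or $\pi-\theta_0$. If $\delta_\infty=0$, we also require $w_1\ne-w_2$. This notion is invariant under exchanging the diagonals, or the ends of one diagonal. We claim that admissible quadruples obey two rules.
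\begin{itemize}
\item[(A)] If $x_1\in U$ and $x_2\in\mathcal F$, then $x_3\in U$ or $x_4\in U$. If $x_1\in Z$ and $x_2\in\mathcal G$, then $x_3\in Z$ or $x_4\in Z$.
\item[(B)] If $x_1,x_2\in\mathcal F$ and $x_4\notin U$, then $x_3$ lies in the closure of $X\setminus Z$.
\end{itemize}

First, given open balls $O_3,O_4$ centred at $x_3,x_4$, all sufficiently small balls $O_1,O_2$ centred at $x_1,x_2$ satisfy, for large $j$,
\begin{equation}\label{reach}
|\{\sigma:\theta\in\Theta,\ v'\in O_3^j,\ v'_*\in O_4^j\}|\ge c\delta_j\qquad(v\in O_1^j,\ v_*\in O_2^j).
\end{equation}
For $\delta_\infty>0$ this follows by continuity. For $\delta_\infty=0$ we have $w_1\times w_2\ne0$, and \eqref{energy} shows that the azimuth $\varphi_0$ of the limiting collision has $\cos\varphi_0=0$. Let $\theta\in\Theta$ be close to the limiting angle. By \eqref{energy}, there is an interval of azimuths, of length at least $c\delta_j$ and within $C\delta_j$ of $\varphi_0$, on which $E'/\delta_j$ is close to $\xi_3$. Then $E_*'/\delta_j$ is close to $\xi_4$, and \eqref{reach} follows.

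To prove (A), suppose that $x_2\in\mathcal F$ and $x_3,x_4\notin U$. Choose $O_3,O_4$ with closures disjoint from $U$, so that $|(O_3^j\cup O_4^j)\setminus G_j|=o(\delta_j)$. Also $|F_j\cap O_2^j|\ge c\delta_j$. For $v\in O_1^j$, the collisions in \eqref{reach} with $v_*\in F_j\cap O_2^j$ have $m_v$-measure at least $c\delta_j^2$. By (D2), requiring $v',v_*'\in G_j$ removes only $o(\delta_j^2)$, uniformly in $v$. The criterion of Step 1 gives $x_1\notin U$. The second half of (A) is proved in the same way.

To prove (B), take a small $r>0$ such that $\operatorname{dist}(x_4,U)>5r$, and balls $O_i$ of radius at most $r$ satisfying \eqref{reach}. For $|\iota_j(v)-x_3|<2r$ put
\[
\mathcal Q_j(v)=\delta_j^{-2}\,m_v\big(\{v'\in F_j\cap O_1^j,\ v_*'\in F_j\cap O_2^j\}\big).
\]
The sides of these rectangles stay in a compact subset of $(0,\infty)$, so the $\mathcal Q_j$ are equicontinuous by Lemma \ref{equi}. Exchanging the diagonals and using \eqref{reach} gives $\int_{O_3^j}\mathcal Q_j\ge c\delta_j$. Hence $\mathcal Q_j(v_j)\ge c$ for some $v_j\in O_3^j$. Along a subsequence $\iota_j(v_j)\to y\in X$, and $\mathcal Q_j\ge c/2$ on $O^j$ for a neighbourhood $O$ of $y$.

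In these collisions $\iota_j(v_*)$ is within $4r$ of $x_4$, and $v_*$ has density at most $C\delta_j$. The density bound follows from (D1) if $\delta_\infty>0$, and from \eqref{thin} and $w_3\times w_4\neq0$ if $\delta_\infty=0$. So requiring $v_*\in G_j$ removes only $o(\delta_j^2)$, and $y\notin Z$. Since $|y-x_3|\le r$ and $r$ is arbitrary, (B) follows.

\smallskip
\noindent\emph{Step 3. A supporting hyperplane.}
In Steps 3--5 we assume $U\ne\emptyset$. The projection of $U$ to $\R^3$ is bounded by \eqref{oneside}, and is not contained in a plane. Choose $\bar w$ in the interior of its convex hull. The function
\[
\Psi(a)=\max_{x\in U}\big(\xi-a\cdot(w-\bar w)\big),\qquad a\in\R^3,
\]
is finite, convex and coercive. Let $a$ minimize it, and put
\[
\ell(x)=\xi-a\cdot(w-\bar w)-\Psi(a),\qquad\mathcal S=X\cap\{\ell=0\},\qquad\mathcal C=U\cap\mathcal S .
\]
Then $\ell\le0$ on $U$, and $\mathcal C\ne\emptyset$. From now on, level sets of $\ell$ are taken in $X$.

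If $\delta_\infty>0$, then $\delta_\infty\ell=|w-w_0|^2-R^2$ for some $w_0$ and $R>0$. In both cases we may identify $\mathcal S$ with its projection to $\R^3$, which is a sphere having $\bar w$ strictly inside. If $\mathcal C$ were a single point $(w,\xi)$, then $\Psi$ would be differentiable at $a$ with gradient $\bar w-w\ne0$. So $\mathcal C$ has at least two points.

We record three geometric facts.
\begin{itemize}
\item[(G1)] If $\ell(x_1)\ne0$, there is an admissible quadruple with $\ell(x_2)=0$, $\ell(x_3)=\ell(x_1)\cos^2\frac{\theta_0}2$ and $\ell(x_4)=\ell(x_1)\sin^2\frac{\theta_0}2$.
\item[(G2)] If $|\ell(x_3)|$ is small, there is an admissible quadruple with $x_1,x_2\in\mathcal S$. For $\delta_\infty>0$ it suffices that $\big||w_3-w_0|^2-R^2\big|\le R^2\sin\theta_0$.
\item[(G3)] With $x_1$ fixed, any other vertex of an admissible quadruple can be moved to any nearby point of $X$, the remaining two following continuously.
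\end{itemize}
For $\delta_\infty>0$, (G1) and (G2) follow from \eqref{energy} with the origin at $w_0$ and from rotation invariance. In (G1) one takes $w_0,w_1,w_2$ collinear. For (G3) one uses similarities centred at $w_1$.

For $\delta_\infty=0$, the $\xi_i$ are free apart from one linear relation, which gives (G1) and (G2). The inscribed rectangles of given shape with vertex $w_1$ are locally parametrized by their size and by a rotation about the axis through $w_1$. These are polar coordinates for each of the other vertices, which gives (G3).

\smallskip
\noindent\emph{Step 4. The contact set is the whole sphere.}
Let $x_1,x_2\in\mathcal C$ be distinct and not antipodal. There are two collisions with angle $\theta_0$ and diagonal $w_1w_2$ inscribed in $\mathcal S$. Each gives an admissible quadruple in $\mathcal S$. Keeping $x_1,x_2$ fixed, we can perturb it so that $\ell(x_3)=-\ell(x_4)$ has either sign: vary the azimuth if $\delta_\infty>0$, and vary $\xi_3,\xi_4$ if $\delta_\infty=0$. The vertex with $\ell>0$ is not in $U$, so by (A) the other one is. Since $U$ is closed,
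\begin{equation}\label{closed}
x_3,x_4\in\mathcal C\quad\text{for both inscribed collisions.}
\end{equation}

Next, $\mathcal C$ does not consist of just two antipodal points $x_1,x_2$. If $\delta_\infty>0$, every admissible quadruple with that diagonal lies in $\mathcal S$, and (A) gives a third point. If $\delta_\infty=0$, take $x_2^k\in U$ tending to $x_2$ with $w_2^k\ne\pm w_1$, which is possible because lines are $\mathfrak m$-null. Complete $x_1,x_2^k$ to an admissible quadruple with $\ell(x_3^k)=\ell(x_4^k)=\ell(x_2^k)/2$. By (A), one of the new vertices lies in $U$. A limit of such vertices is a third point of $\mathcal C$.

Suppose now that $\mathcal C\ne\mathcal S$. Then some open spherical cap misses $\mathcal C$ and has a point $w_1\in\mathcal C$ on its boundary. Take $w_2\in\mathcal C$ distinct from $w_1$ and not antipodal to it. By \eqref{closed}, we may replace $w_2$ by $w_4$, which multiplies its distance to $w_1$ by $\cos\frac{\theta_0}2$. So $w_1$ is not isolated in $\mathcal C$.

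Consider the nonempty set of limits of $(w-w_1)/|w-w_1|$ as $w\to w_1$ in $\mathcal C$. The planes of small inscribed rectangles at $w_1$ tend to the tangent plane, and $w_4-w_1$ makes the angle $\pm\theta_0/2$ with $w_2-w_1$. By \eqref{closed}, this set of tangent directions is invariant under rotation by $\theta_0/2\in(0,\pi/2)$. It therefore meets every open half-circle, so one of the directions points strictly into the cap. This is a contradiction. Hence $\mathcal S\subset U$.

\smallskip
\noindent\emph{Step 5. Identification of the limit.}
If $x_1\in\mathcal F$ and $\ell(x_1)>0$, then (G1) gives $x_2\in U$ and $x_3,x_4\notin U$, contrary to (A). So
\begin{equation}\label{outside}
\mathcal F\subset\{\ell\le0\},\qquad Z\supset\{\ell\ge0\}.
\end{equation}

By (G2) and (B), the open set $X\setminus Z$ is dense in $\{-r<\ell<0\}$ for some $r>0$. Suppose this holds for a given $r$. Let $-r/\cos^2\frac{\theta_1}2<\ell(x_1)<0$. Start from the quadruple in (G1), for which $-r<\ell(x_3),\ell(x_4)<0$. Use (G3) three times to achieve the open conditions $\ell(x_2)>0$, $x_3\notin Z$ and $x_4\notin Z$, one after another. Then $x_2\in\mathcal G$, and (A) gives $x_1\notin Z$. Iterating in $r$, we conclude that $Z=\{\ell\ge0\}$. The argument for \eqref{outside}, with the second half of (A), now gives $\mathcal G\subset\{\ell\ge0\}$.

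On $\Sigma_{\delta_j/\kappa_j}$ we have $f_j\le\kappa_j+\one_{F_j}$ and $g_j\le\kappa_j+\one_{G_j}$. So the image of $\delta_j^{-1}f_j\,dv$ converges vaguely to $\one_{\{\ell<0\}}\mathfrak m$. By \eqref{delta},
\[
\delta_j^{-1}\int_{|E|>M\delta_j}n_j\jp v\,dv\le CM^{-1/2}\qquad(M\ge1).
\]
Hence the normalization of mass and momentum passes to the limit:
\[
\int\big(\one_{\{\ell<0\}}-\one_{\{\xi<0\}}\big)(1,w)\,d\mathfrak m=0 .
\]
For $\delta_\infty>0$ this says that $R=1$ and $w_0=0$. For $\delta_\infty=0$, write $\ell=\xi-a_0-a\cdot w$. The identity becomes $\int_{\mathbb S^2}(a_0+a\cdot w)(1,w)\,dw=0$, so $a_0=0$ and $a=0$. In both cases $\ell=\xi$ on $X$. The first set in \eqref{alt} thus has measure $o(\delta_j)$, a contradiction.

\smallskip
\noindent\emph{Step 6. The case $U=\emptyset$.}
It suffices to show $Z=\emptyset$, for then the second set in \eqref{alt} has measure $o(\delta_j)$.

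Let $\delta_\infty=0$. The derivation of \eqref{outside} used only (A) and the properties in Step 1. These are invariant under exchanging $(\mathcal F,U)$ with $(\mathcal G,Z)$ and reversing $\xi$. So $Z\ne\emptyset$ would imply $U\ne\emptyset$.

Let $\delta_\infty>0$. The energy bound prevents the mass from escaping, so $\mathcal F$ has positive measure. By (B), $X\setminus Z$ contains a closed ball, of radius $R$ say. Since $\mathcal G=X$, rule (A) shows that if one diagonal of an admissible quadruple avoids $Z$, then so does the other. By (G2), which holds for any sphere, $X\setminus Z$ contains the concentric ball of radius $R(1+\sin\theta_0)^{1/2}$. Iterating gives $Z=\emptyset$.
\end{proof}

To apply the proposition to a solution, we need a bound on the collision frequency, and we need some of the excess energy to lie at moderate velocities.

\begin{definition}
Fix $c_0>0$. Let $0<\epsilon\le\frac12$ and $\tau=\epsilon^3\delta^{-2}$. A solution is \emph{$\epsilon$-regular at time $t$} if $t\ge\tau$ and, at all times in $[t-\tau,t]$,
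\begin{equation}\label{reg}
\nu(v)\le\epsilon^{-1}(\delta^2+E^2)\quad\text{for all }v,\qquad\int_{\Sigma_{\delta/\epsilon}}n|E|\,dv\ge c_0\delta^2 .
\end{equation}
\end{definition}

This property persists when $\epsilon$ decreases. Replacing $\epsilon$ by a fixed power of itself, we may therefore assume that it is below any given constant. In the next two theorems, constants also depend on $c_0$.

\begin{theorem}\label{seed}
Let $f$ be $\epsilon$-regular at time $t$, and let $h_0=\frac13\min\{\delta,h_*\}$. Then $f,g\ge\epsilon^C$ on $\Sigma_{h_0}$ during $[t-\tau/2,t]$.
\end{theorem}

\begin{proof}
Put $t_0=t-\tau$. On $\Sigma_{\delta/\epsilon}$ we have $\nu\le2/\tau$. By \eqref{duh}, the values of $f$ and $g$ there remain at least $\exp(-2)$ times their values at $t_0$.

We first find a set $Y\subset\Sigma_{K\delta}$ such that
\begin{equation}\label{Y}
|Y|\ge c\delta,\qquad n\ge c\epsilon^4\ \text{ on $Y$ during }[t_0+\tau/4,t].
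\end{equation}
If $\int_{\Sigma_{K\delta}}n(t_0)|E|\ge c_0\delta^2/2$, then $n(t_0)\ge c$ on a subset of $\Sigma_{K\delta}$ of measure at least $c\delta$, and \eqref{Y} follows.

Otherwise, for one choice of sign, the set $D=\{K\delta\le\pm E\le\delta/\epsilon\}$ satisfies $\int_Dn(t_0)|E|\ge c_0\delta^2/4$. Hence $N=\int_Dn(t_0)\hat e\,dv\ge c\epsilon\delta^2$. Apply Lemma \ref{decay}(1) at time $t_0$ with $h=c_1\min\{\delta,1\}$, and set
\[
\psi(v_*)=\int_Dn(t_0,v)\int_{\mathbb S^2}\one_{\Gamma_v^h}(v_*,\sigma)\,d\sigma dv .
\]
Then $\psi\le CN$, $\int\psi\ge chN$, and $\psi$ is supported in $\{h/2\le\mp E\le h\}$. So $Y=\{\psi\ge cN\}$ has measure at least $ch$ for small $c$.

Exchange $v$ and $v_*$, and use the persistence of the three factors $n(v),p_3,p_4$. For the upper sign we get $L\ge c\psi$ throughout $[t_0,t]$, and for the lower sign we get $P\ge c\psi$. By \eqref{duh}, $n\ge cN\tau\ge c\epsilon^4$ on $Y$ after time $t_0+\tau/4$. This proves \eqref{Y}.

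Take a small constant $\eta$ with $|Y|\ge\eta\delta$. Let $\kappa$ be given by Proposition \ref{rigid}, and assume $\epsilon\le\kappa$. Define
\[
F_0=\big(\Sigma_{\delta/\kappa}\cap\{f(t_0)\ge\kappa\}\big)\cup(Y\setminus\Ba_1),\qquad
G_0=\big(\Sigma_{\delta/\kappa}\cap\{g(t_0)\ge\kappa\}\big)\cup(Y\cap\Ba_1),
\]
and $(F_{k+1},G_{k+1})=(F_k^\sharp,G_k^\sharp)$. These sets increase inside a set of measure at most $C\delta$. So \eqref{stall} holds at some step $k\le C$. The first set in \eqref{alt} contains $Y$, and therefore
\[
|\Sigma_{K\delta}\setminus(F_k\cap G_k)|<\eta\delta .
\]

Suppose that $f\ge a$ on $F_i$ and $g\ge a$ on $G_i$ from some time until $t$. By \eqref{duh}, the same holds on $F_{i+1}$ and $G_{i+1}$ with $c\epsilon^3a^3$ in place of $a$, after a further time $\tau/(8k+8)$. Thus $f,g\ge\epsilon^C$ on $F_k\cap G_k$ during $[t_0+3\tau/8,t]$.

Finally let $v\in\Sigma_{h_0}$, and apply Lemma \ref{count}(1) with $I=J=[-h_0,h_0]$. All vertices lie in $\Sigma_\delta$. The collisions with $v_*,v',v'_*\in F_k\cap G_k$ have measure at least $ch_0^2-Ch_0\eta\delta$. This is at least $c\delta^2$ if $\eta$ was chosen small. Hence $P(v),L(v)\ge\epsilon^C\delta^2$, and \eqref{duh} completes the proof.
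\end{proof}

\section{Creation of the lower bounds}\label{s5}

Each step of the spreading cubes the lower bound. Near the Fermi sphere it also nearly triples the range of energies, so the resulting exponent is linear in $|E|$.

\begin{theorem}\label{spread}
If $f$ is $\epsilon$-regular at time $t$, then
\[
f(t,v)\ge\epsilon^{C(1+E^+/\delta)},\qquad g(t,v)\ge\epsilon^{C(1+E^-/\delta)}.
\]
\end{theorem}

\begin{proof}
Put $\eta_k=2^{-k-1}$ and $h_{k+1}=3(1-\eta_k)h_k$, so that $h_k\approx3^k\delta$. Put $t_k=t-(1+2^{-k})\tau/4$. Suppose that $f,g\ge a_k$ on $\Sigma_{h_k}$ during $[t_k,t]$, and that $h_{k+1}\le h_*$.

For $v\in\Sigma_{h_{k+1}}$, apply Lemma \ref{count}(1) to the intervals $I$ and $J$ of length $\eta_kh_k\ge c\delta$ centred at $-E/3$ and $E/3$. Then $v_*,v',v'_*\in\Sigma_{h_k}$, so $P,L\ge c\delta^2a_k^3$. Since $\nu(v)\le C9^k\delta^2/\epsilon$, estimate \eqref{duh} allows the choice
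\[
a_{k+1}=c\,9^{-k}\epsilon^3a_k^3 .
\]
Theorem \ref{seed} gives $a_0=\epsilon^C$. As $\sum k3^{-k}<\infty$, we get $a_k\ge\epsilon^{C3^k}$. Consequently
\begin{equation}\label{both}
f,g\ge\epsilon^{C(1+|E|/\delta)}
\end{equation}
on $\Sigma_{h_*/3}$ during $[t-\tau/4,t]$.

This shell contains a ball of fixed radius, on which $f,g\ge\epsilon^{C/\delta}$. Fix $R\ge R_0$ with $\Sigma_{K\bar\delta}\subset\Ba_R$. A bounded number of applications of Lemma \ref{count}(2), (K2) and \eqref{duh} give $f,g\ge\epsilon^{C/\delta}$ on $\Ba_R$ during $[t-\tau/8,t]$. So \eqref{both} holds on $\Ba_R$. Lemma \ref{tail}, applied to $f$ with parameter $\epsilon^{C/\delta}$, then gives $f(t,v)\ge\epsilon^{CE/\delta}$ for $|v|\ge R$.

It remains to show that $1-n(t,v)\ge\epsilon^C$ when $|E|\ge K\delta$. There, Lemma \ref{decay}(2), \eqref{reg} and (K2) give
\[
\partial_t(1-n)\ge c\lambda(|E|)-C\epsilon^{-1}\lambda(|E|)(1-n).
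\]
Since $\lambda(|E|)\tau\ge c\epsilon^3$, \eqref{duh} yields $1-n\ge c\epsilon^3$.
\end{proof}

\section{Creation of moments centred at the Fermi energy}\label{s6}

In this section $\gamma>0$ and (H1$'$) holds. We show that after one collision time the solution is $\epsilon$-regular with $\epsilon$ independent of $\delta$.

\begin{lemma}\label{upper}
There is $\beta\in(0,1)$, depending only on $\alpha$, such that for $0<h\le H$, $v\in\Sigma_h$ and $0\le\phi\le1$,
\[
\int_{\mathcal T_h}(\phi_*+\phi'+\phi'_*)\,d\mu_v\le C_Hh^2\min\{1,(\|\phi\|_1/h)^\beta\}.
\]
\end{lemma}

\begin{proof}
The bound $C_Hh^2$ follows from \eqref{thin2}. Let $0<\eta<1$ and $a=\alpha/(1+\alpha)$.

For $h\le\frac12$, discard the collisions with $|v\times v_*|<\eta$, or $\sin\theta<\eta$, or $b>1/\eta$. By \eqref{thin} and (H1$'$), their measure is at most $Ch^2\eta^a$. In the other collisions the diagonal is at least $c\eta$ and the sides are at least $c\eta^2$. By \eqref{thin} and \eqref{carl}, all three vertices then have densities at most $Ch\eta^{-4}$.

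For $h>\frac12$, the same two bounds follow by discarding only $\{\sin\theta<\eta\}$ and using \eqref{cancel}. Thus the integral is at most $C_Hh^2(\eta^a+\eta^{-4}\|\phi\|_1/h)$. Optimizing in $\eta$ gives $\beta=a/(a+4)$.
\end{proof}

\begin{proposition}\label{mom}
Fix an odd integer $k>2/\beta$, and put $y(t)=\delta^{-k-1}\int n|E|^kdv$. Then for $t>0$,
\[
y(t)\le C\big(1+(\delta^2t)^{-2(k-1)/\gamma}\big),\qquad\nu(t,v)\le C(1+y(t))(\delta^2+E^2).
\]
\end{proposition}

\begin{proof}
Since $k$ is odd, $\int n|E|^k=\int(f-\chi)E^k$. By (K3) we may use $E^k$ as a test function for $t>0$, which gives
\[
\frac d{dt}\int n|E|^k=-\frac12\iint ff_*g'g'_*\big(E^k+E_*^k-(E')^k-(E_*')^k\big)\,d\mu_vdv .
\]
Split the integral according to which of $E,E_*,-E',-E'_*$ is largest, and use the symmetries to rename that vertex $v$. Ties form a null set. In the notation of Section \ref{s3}, we obtain
\[
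\frac d{dt}\int n|E|^k=-\int n\,(\mathcal J_+-\mathcal J_-)\,dv,\qquad
\mathcal J_\pm(v)=\int_{\{e_2,e_3,e_4\le e_1\}}p_2p_3p_4\Big(\sum_{i=1}^4e_i^k\Big)^\pm d\mu_v .
\]
By \eqref{split}, $\sum e_i^k\ge c_1e_1^k$ in a decay. So Lemma \ref{decay}(2) gives
\[
\mathcal J_+\ge ce_1^k\lambda(e_1)\qquad(e_1\ge K\delta).
\]

Let $z=\sum_{i\ge2}e_i^+\le3e_1$. The negative $e_i$ sum to $-(e_1+z)$, so
\[
\Big(\sum e_i^k\Big)^-\le(e_1+z)^k-e_1^k\le Ce_1^{k-1}z .
\]
The collisions in question lie in $\mathcal T_{3e_1}$, and $p_i$ is a value of $n$ when $e_i>0$. Apply Lemma \ref{upper} to $\phi=n|E|\one_{\Sigma_{e_1}}/e_1$, for which $\|\phi\|_1\le\delta^2/e_1$. This gives
\[
\mathcal J_-\le C_He_1^{k+2}\min\{1,(\delta/e_1)^{2\beta}\}\qquad(e_1\le H).
\]
If $e_1>1$, then $E>0$, $p_2=f_*$, $|v_*|\le|v|$ and $z\le2\jp{v_*}^2$. Hence $\mathcal J_-\le Ce_1^{k-1+\gamma/2}$.

Choose first $H$ and then $K_1\ge K$ large. Then $\mathcal J_-\le\frac12\mathcal J_+$ for $e_1\ge K_1\delta$, while $\mathcal J_-\le Ce_1^{k+2}$ for $e_1\le K_1\delta$. By \eqref{delta},
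\[
\frac d{dt}\int n|E|^k\le C\delta^{k+3}-c\int n|E|^k\lambda(|E|).
\]
For $x\ge\delta$ we have $\lambda(x)\ge c\delta^2(x/\delta)^{\gamma/2}$. Jensen's inequality for the probability measure $\delta^{-2}n|E|\,dv$ now gives
\[
y'\le\delta^2\big(C-cy^{1+\gamma/(2k-2)}\big),
\]
and the first assertion follows.

For the second, put $h=\delta+|E|$. By (K2) we may assume $h<1$. In the integral defining $P$, let $z=\max\{E',E'_*,-E_*\}$, and note that these three numbers sum to $E$. The collisions with $z\le h$ lie in $\mathcal T_{3h}$ and contribute at most $Ch^2$.

The collisions with $2^{j-1}h<z\le\min\{2^jh,2\}$, $j\ge1$, lie in $\mathcal T_{3\cdot2^jh}$. On them the integrand is bounded by the value of $\phi=n\one_{\{|E|>2^{j-1}h\}}$ at the vertex realizing $z$. Since $\|\phi\|_1\le Cyh2^{-jk}$, they contribute at most $C4^jh^2(y2^{-jk})^\beta$. These terms are summable because $k\beta>2$.

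If $z>2$, we may assume by symmetry that $z=E'_*$. Then $|v-v_*|\le2|v'_*|\le C|v-v_*'|$, so $\cos\frac\theta2\ge c$. By \eqref{cancel}, the contribution is at most $C\int_{E>2}f\jp v^\gamma dv\le C\delta^2$.

For $L$, use $z=\max\{-E',-E'_*,E_*\}$ in the same way. Here $z>2$ means $E_*>2$, and the last bound is immediate.
\end{proof}

\section{High temperatures and proof of the lower bounds}\label{s7}

At high temperature the saturated region is too small to block many collisions, even if it carries most of the mass. Once this is shown, we can use iterated gain terms as in the classical theory \cite{PW,LM}.

\begin{proposition}\label{hot}
Let $\gamma>0$ and assume \textup{(H1)}. There are $\bar\delta\ge1$ and $C$, depending only on the kernel, such that \eqref{bound} holds with $\Lambda=\ln(2+t_\delta/t)$ whenever $\delta\ge\bar\delta$.
\end{proposition}

\begin{proof}
Put $a=\sqrt{3T}\approx\delta$, $\varrho=\rho a^{-3}\approx\delta^{-3}$ and $s=\rho a^\gamma t\approx t/t_\delta$. Then $\phi(s,v)=\varrho^{-1}f(t,av)$ is a probability density with mean $0$ and second moment $1$. In this proof we write $g=1-\varrho\phi$. By scaling and (K2),
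\[
\partial_s\phi\ge Q_1(\phi,\phi,g)-C\jp v^\gamma\phi,\qquad\partial_sg\ge Q_1(g,g,\phi)-C\jp v^\gamma g .
\]
Fix $s>0$ and let $\epsilon=c\min\{s,1\}^{4/\gamma}$ with $c$ small. By (K3), $\|\phi\|_{1,6}\le1/\epsilon$ during $[s-\epsilon,s]$. It suffices to prove $g(s,v)\ge\epsilon^C$ and $\phi(s,v)\ge\epsilon^{C\jp v^2}$.

\smallskip
\noindent\emph{Step 1. The holes.}
We use $g'g_*'\ge1-\varrho\phi'-\varrho\phi_*'$. The ball $\Ba_2$ carries mass at least $3/4$. If $v_*\in\Ba_2$, $\theta\in\Theta$ and $|v|$ is large, then $|v'|,|v'_*|\ge c|v|$. By (D1) and $\varrho\phi_*\le1$,
\[
\int_{v_*\in\Ba_2}\varrho\phi_*(\phi'+\phi'_*)\,dm_v\le C|v|^{-2}.
\]
So $Q_1(g,g,\phi)\ge c\jp v^\gamma$ outside some fixed ball $\Ba_{R_1}$, with $R_1\ge2$.

For $v\in\Ba_{R_1}$, put $N(r)=\int_{|w-v|\ge r}\phi(w)\,dw$ and choose $r$ maximizing $r^3N(r)$. Since $\int_0^\infty2rN(r)\,dr\ge1$ and $N\le1$, the maximum is at least $3/16$. Also $r^6N(r)\le C/\epsilon$. Hence
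\begin{equation}\label{scale}
\tfrac12\le r\le C\epsilon^{-1/3},\quad N(r)\ge c\epsilon,\quad N(2r)\le\tfrac18N(r),\quad N(s_1r)\le CN(r).
\end{equation}

Let $D=\{r\le|w-v|\le2r\}$ and $\psi=\varrho\phi\one_{\{|w-v|\ge s_1r\}}\le1$. The Radon transform $\mathcal R\psi$, which consists of the integrals of $\psi$ over planes, satisfies
\[
\|\mathcal R\psi\|^2_{L^2(\mathbb S^2\times\R)}=2\pi\iint\frac{\psi(x)\psi(y)}{|x-y|}\,dxdy\le C\|\psi\|_1^{5/3}.
\]
Use \eqref{carl}, the Cauchy--Schwarz inequality, and polar coordinates for $v'-v$, whose length lies in $[s_1r,2r]$. We get
\[
\int_{v_*\in D}\psi_*(\psi'+\psi'_*)\,dm_v\le Cr^{-1}\|\psi\|_2\|\mathcal R\psi\|_2\le C(\varrho N(r))^{4/3}.
\]
Thus $Q_1(g,g,\phi)(v)\ge(c-C\varrho^{1/3})N(r)\ge c\epsilon$ if $\bar\delta$ is large. By \eqref{duh}, $g\ge c\epsilon^2$ on $\R^3$ during $[s-\epsilon/2,s]$.

\smallskip
\noindent\emph{Step 2. The particles.}
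At time $s-\epsilon/2$, choose $v_0\in\Ba_2$ such that the ball of radius $1/4$ about $v_0$ has mass at least $c$. Choose $r$ as in \eqref{scale} for $v=v_0$. During $[s-\epsilon/2,s]$, the function $\tilde\phi(v)=r^3\phi(v_0+rv)$ satisfies
\[
\partial_s\tilde\phi\ge c\epsilon^2Q_1(\tilde\phi,\tilde\phi,1)-C\epsilon^{-1}\jp v^2\tilde\phi .
\]
By \eqref{scale} and \eqref{duh}, $\tilde\phi\ge c\epsilon(\phi_1+\phi_2)$ throughout this interval, where $\phi_1$ and $\phi_2$ are fixed probability densities on $\Ba_{1/2}$ and $\Ba_2\setminus\Ba_1$. Moreover, a bound $\tilde\phi\ge\epsilon^C\psi$ yields $\tilde\phi\ge\epsilon^{C'}Q_1(\psi,\psi,1)$ on any fixed ball after a further time $c\epsilon$. We apply this three times, to obtain $\tilde\phi\ge\epsilon^C\phi_i$ for the following functions $\phi_3,\phi_4,\phi_5$. All of them are supported in a fixed ball.

Let $\phi_3(v)=\int\phi_1(v')\phi_2(v_*')\,dm_v$. It has mass at least $c$. It is bounded by a constant times a mixture of uniform probability measures on spheres of radius at least $1/4$. So it gives mass at most $Ch$ to every slab of width $h$, and its integral over almost every plane is at most $C$.

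Let $\phi_4(v)=\int_{|v-v_*|\ge h}\phi_3(v')\phi_3(v_*')\,dm_v$, with $h$ a small constant. The slab bound shows that it has mass at least $c$, and \eqref{carl} gives $\phi_4\le C$.

Let $\phi_5(v)=\int\zeta\,\phi_4(v')\phi_4(v'_*)\,dm_v$, where $0\le\zeta\le1$ is as in Lemma \ref{equi} and equals $1$ on a large compact set. It has mass at least $c$, and a fixed modulus of continuity by that lemma. So $\phi_5\ge c$ on some ball of radius $c$.

A bounded number of applications of Lemma \ref{count}(2) now give $\phi\ge\epsilon^C$ on $\Ba_{R_0}$ during $[s-\epsilon/4,s]$. Lemma \ref{tail}, with parameter $\epsilon^C$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\bar\delta$ as in Proposition \ref{hot}. It remains to treat $\delta\le\bar\delta$, where $\Delta\approx\delta$ and $t_\delta\approx\delta^{-2}$. By Theorem \ref{spread}, it suffices to show that $f$ is $\epsilon$-regular at time $t$, with $c_0=\frac12$ and $\ln(1/\epsilon)\le C\Lambda$.

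Under (H1), facts (K2) and (K3) give, during $[t/2,t]$,
\[
\nu\le C\delta^{-2}(\delta^2+E^2),\qquad\int_{|E|>\delta/\epsilon}n|E|\le\frac{\epsilon^2}{\delta^2}\int n|E|^3\le C\frac{\epsilon^2}{\delta^2}\min\{t,1\}^{-4/\gamma}.
\]
Take $\epsilon=(c\delta^2\min\{t,1\})^C$, with $c$ small and $C$ large. Then \eqref{reg} holds and $\tau\le t/2$.

Under (H1$'$), use Proposition \ref{mom} and $\int_{|E|>\delta/\epsilon}n|E|\le\epsilon^{k-1}y\,\delta^2$. Then $\epsilon=(\frac12\min\{\delta^2t,1\})^C$ has the same properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxwell}]
Here $\nu\le C$. Suppose that $\|n\|_1\ge d_1>0$ at some time. Choose $h$ and $R$, depending on $d_1$ and $\bar\delta$, with $|\Sigma_h|\le d_1/4$ and $\bar\delta^2/R\le d_1/4$. Then $\delta^2\ge\int_{\Sigma_R}n|E|\ge hd_1/2$. So \eqref{reg} holds at that time for all small $\epsilon$, with constants depending on $d_1$. If $\|n\|_1\ge d_1$ throughout $[0,t]$, Theorem \ref{spread} therefore applies with $\epsilon=c\min\{t,1\}$ and gives the desired bound.

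Since $\partial_tn\ge-\nu n$, we have $\|n(t)\|_1\ge d\exp(-Ct)$. This proves the bound for $t\le1$. In particular $S(f(1))\ge c$, and by (K1), $S(f(t))\ge c$ for $t\ge1$. H\"older's inequality gives
\[
S(f)\le C\int n^{4/5}\le C\|n\|_{1,1}^{4/5}\le C\|n\|_1^{2/5}.
\]
So $\|n(t)\|_1\ge c$ for all $t$, which proves the bound for $t\ge1$.

For the last assertion, observe that in almost every collision one of $E,E_*,-E',-E'_*$ is positive. Hence
\[
\frac d{dt}\|n\|_1\le2\iint ff_*g'g_*'\,d\mu_vdv\le4\int n\nu\,dv\le C\|n\|_1 .
\]
With $\delta$ fixed, we can make $\|f_0-\chi\|_1$ arbitrarily small by moving a small mass from the unit ball to a distant spherical shell. Then $\|f(t)-\chi\|_1$ is also arbitrarily small. This excludes \eqref{bound} with a constant independent of $d$.
\end{proof}

\section{Optimality}\label{s8}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $h>0$, let $f_0=\one_{\{E<-h\}}+p\one_{\Sigma_h}$, where $p\in(0,1)$ is fixed by the mass. For $h\le1$ we have $\delta\approx h$. For $h\ge1$ we have $\delta^2=4\pi h/5$ and $p=(1+h)^{-3/2}$. By continuity, $\delta$ takes every positive value. Moreover $\Delta\approx h$ and $f_0\le C(1+\delta)^{-3}$. The solution is radial by uniqueness.

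For hard spheres, the image of $\mu_v$ under $(E',E'_*)$ has density equal to a constant times $\min\{|v|,|v_*|,|v'|,|v_*'|\}/|v|$. This is the standard isotropic reduction; see \cite{EMV}. We use only that this density is bounded.

Let $x=E/\Delta$ and $A\ge1$. Regard
\[
\tilde f=(1+\delta)^3f\exp(Ax),\qquad\tilde g=g\exp(-Ax)
\]
as functions of $x$, extended by zero for $x<-1/\Delta$. Since $\Delta^2(1+\delta)^{-3}\le1/t_\delta$, dropping the loss term gives
\[
\partial_t\tilde f(x)\le\frac C{t_\delta}\iint\tilde f(x')\tilde f(x'_*)\tilde g(x'+x_*'-x)\,dx'dx_*' .
\]
The same inequality holds with $\tilde f$ and $\tilde g$ exchanged. Let $N=\|\tilde f\|_{L^1(dx)}+\|\tilde g\|_{L^1(dx)}+\|\tilde g\|_\infty$. For an absolute constant $C_0$,
\[
N(t)+\|\tilde f(t)\|_\infty\le\exp(C_0A)+\frac C{t_\delta}\int_0^tN(s)^3ds .
\]
So, as long as $N$ is locally bounded,
\begin{equation}\label{short}
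N(t)+\|\tilde f(t)\|_\infty\le2\exp(C_0A)\qquad\text{for }t\le ct_\delta\exp(-2C_0A).
\end{equation}

We check that $N$ does remain locally bounded. Only $\|\tilde f\|_1$ is in question. Write $y=|v|^2$, and take $0<a<A/\Delta$ as in (K4). The weights
\[
\psi_M(y)=\exp\big(ay+(A/\Delta-a)\min\{y,M\}\big)
\]
satisfy $\int_0^{y'+y'_*}\psi_M\,dy\le a^{-1}\psi_M(y')\psi_M(y'_*)$. Hence the bounded functions $I_M(t)=\int f\psi_M\,dy$ obey $I_M'\le Ca^{-1}I_M^2$, uniformly in $M$. Letting $M\to\infty$, we see that a bound on $\|\tilde f\|_1$ at one time keeps it bounded for a further time depending only on that bound and on $a,A,\delta$. By continuation, \eqref{short} holds on the whole stated interval.

For $t\le c't_\delta$ with $c'$ small, choose $A=(2C_0)^{-1}\ln(ct_\delta/t)$. Then $A\ge1$ and $A\approx\Lambda$. The bounds on $\|\tilde f\|_\infty$ and $\|\tilde g\|_\infty$ in \eqref{short} give the theorem.
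\end{proof}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.
\bibitem{AL} R. Alonso and B. Lods, \emph{An entropy-level method for quantitative time-asymptotic in the Fokker--Planck model for fermions -- appearance of non saturation}, arXiv:2609.33396.
\bibitem{AP} G. An and S. Park, \emph{On the Boltzmann--Fermi--Dirac equation for hard potential: global existence and uniqueness, Gaussian lower bound, and moment estimates}, arXiv:2511.02273.
\bibitem{AA} B. Anwasia and D. Ars\'enio, \emph{Hydrodynamics of degenerate Fermi gases on spherical Fermi surfaces}, arXiv:2510.10897.
\bibitem{BL} T. Borsoni and B. Lods, \emph{Quantitative relaxation towards equilibrium for solutions to the Boltzmann--Fermi--Dirac equation with cutoff hard potentials}, J. Funct. Anal. 287 (2024), 110599.
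\bibitem{Ca} T. Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.
\bibitem{EMV} M. Escobedo, S. Mischler and M. A. Valle, \emph{Homogeneous Boltzmann equation in quantum relativistic kinetic theory}, Electron. J. Differ. Equ. Monograph 4, 2003.
\bibitem{GH} W. Golding and C. Henderson, \emph{Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation}, arXiv:2608.31071.
\bibitem{Li} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications, I}, J. Math. Kyoto Univ. 34 (1994), 391--427.
\bibitem{LL} B. Liu and X. Lu, \emph{On the convergence to equilibrium for the spatially homogeneous Boltzmann equation for Fermi--Dirac particles}, J. Stat. Phys. 190 (2023).
\bibitem{Lu1} X. Lu, \emph{On spatially homogeneous solutions of a modified Boltzmann equation for Fermi--Dirac particles}, J. Stat. Phys. 105 (2001), 353--388.
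\bibitem{Lu2} X. Lu, \emph{Classification of equilibria for the spatially homogeneous Boltzmann equation for Fermi--Dirac particles}, arXiv:2206.04001.
\bibitem{LM} X. Lu and C. Mouhot, \emph{On measure solutions of the Boltzmann equation, Part II: rate of convergence to the equilibrium}, J. Differential Equations 258 (2015), 3742--3810.
\bibitem{LW} X. Lu and B. Wennberg, \emph{On stability and strong convergence for the spatially homogeneous Boltzmann equation for Fermi--Dirac particles}, Arch. Ration. Mech. Anal. 168 (2003), 1--34.
\bibitem{PW} A. Pulvirenti and B. Wennberg, \emph{A Maxwellian lower bound for solutions to the Boltzmann equation}, Comm. Math. Phys. 183 (1997), 145--160.
\end{thebibliography}

\end{document}
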